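\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\halmos}{\rule{1ex}{1.4ex}}
\newcommand{\epfv}{\hspace*{\fill}\mbox{$\halmos$}\vspace{1em}}
\newcommand{\Zh}{\mathbb{Z}+\frac12}
\newcommand{\wt}{{\rm wt}}
\newcommand{\bt}{{\bf t}}

\title{Charged fermions, partitions and formal $q$--difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Milas' theorem on the Bloch--Okounkov $n$--point
functions, which consists of two formal $q$--difference equations, a domain
of convergence and a meromorphic continuation with prescribed poles. A
bijection between two sets of partitions gives an identity with a free
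parameter. The two equations are the values $1$ and $0$ of this parameter.
Letting it run over the integers and summing a geometric series, we obtain
a partial fraction expansion that displays all the poles. The proof uses
no theta functions.
\end{abstract}

\section{Introduction}

This note concerns the main theorem of Milas' paper \cite{M} on
$q$--difference equations (Theorem 3.2 there).

Let $\mathcal{F}$ be the vertex operator superalgebra of a pair of charged
fermions $\psi$, $\psi^*$ and $\mathcal{F}_0$ its subspace of charge zero.
The {\em $n$--point function} is the graded trace
\begin{equation}\label{trace}
\begin{split}
G(t_1,\ldots,t_n)=\eta(q)\,{\rm tr}|_{\mathcal{F}_0}\,
&o\big(X(\psi,t_1x_1)X(\psi^*,x_1)\big)\cdots\\
&o\big(X(\psi,t_nx_n)X(\psi^*,x_n)\big)\,q^{L(0)-\frac1{24}},
\end{split}
\end{equation}
where $o$ takes the constant term in $x_i$. The theorem describes how this
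formal series changes under $t_1\mapsto t_1/q$ and $t_1\mapsto qt_1$. It
also states that the series converges in a certain domain and continues
meromorphically, with poles only on the divisors
$q^mt_{i_1}\cdots t_{i_s}=1$.

Bloch and Okounkov \cite{BO} introduced these functions and found the
equation for $t_1\mapsto qt_1$, as an identity of meromorphic functions.
Okounkov \cite[Section 3]{O} simplified their proof. He passes to the trace
over all of $\mathcal{F}$, splits off a theta function, moves a fermion
around the trace and continues analytically. In \cite{M} the equations are
refined to identities of formal series containing delta functions. They
are proved by repeated anticommutation and an induction, and the analytic
part relies on the boson--fermion correspondence and a theta product
formula for the $2n$--point trace. The shortest way to the poles that we
know in the literature is Zagier's recursion \cite{Z}, combined with the
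location of the zeros of the theta function.

We replace these arguments by one identity, Lemma \ref{key}. Each of the
two formal equations is a generating series of that identity, and requires
neither induction nor analysis. The continuation comes from the same
identity and a geometric series. Apart from the standard basis of
$\mathcal{F}$, we quote only Euler's generating function for partitions.

The contents are as follows.
\begin{itemize}
\item[(i)] In Section 2 we write (\ref{trace}) as a sum over partitions.
\item[(ii)] In Sections 3.1 and 3.2 we prove the identity and the theorem.
The conclusion is somewhat stronger than in \cite{M}: one linear factor
replaces $2^{n-1}$ factors in the locality equation, and the continuation is
explicit.
\item[(iii)] In Section 3.3, which is not needed for the theorem, we recover
the meromorphic equation of \cite{BO}, \cite{O} and Zagier's recursion.
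\end{itemize}
{\em n.b.} The bijection is not new in spirit. It is the effect on basis
vectors of the translation operator and the annihilation operator used in
\cite{O}, and Zagier's proof also rests on a cancellation between
configurations that differ at one site. On Young diagrams it trades a row for a
column, as in Dyson's symmetry \cite{D}. The idea of iterating a difference
equation and summing geometric series is taken from the case $n=1$ in
\cite{M}. Our contribution is the identity with a parameter, the derivation
of the whole theorem from it, and the expansion (\ref{partial}), which we
have not seen elsewhere for general $n$. The individual Fourier coefficients of
$G$ are studied in \cite{BM}.

\section{Correlation functions}

\subsection{Charged free fermions}

The operators $\psi(k)$, $\psi^*(k)$, $k\in\Zh$, satisfy
$\psi(k)\psi^*(l)+\psi^*(l)\psi(k)=\delta_{k+l,0}$, and all other pairs
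anticommute. Those with $k>0$ annihilate the vacuum ${\bf 1}$. The vectors
\begin{equation}\label{basis}
\psi^*(-b_1)\cdots\psi^*(-b_s)\,\psi(-a_1)\cdots\psi(-a_r){\bf 1},
\end{equation}
with half--integers $a_1>\cdots>a_r>0$ and $b_1>\cdots>b_s>0$, form a basis of
$\mathcal{F}$. The vector (\ref{basis}) has charge $r-s$ and $L(0)$--weight
$\sum a_i+\sum b_j$.

Let $S_0=\{-\frac12,-\frac32,\ldots\}$. We label (\ref{basis}) by the set
$$S=\big(S_0\cup\{a_1,\ldots,a_r\}\big)\setminus\{-b_1,\ldots,-b_s\}.$$
The labels are all the subsets of $\Zh$ that differ from $S_0$ in finitely
many elements; we call them {\em diagrams}. Let $\chi_k(S)$ be $1$ if
$k\in S$ and $0$ otherwise, and put
$$T_S(t)=\sum_{k\in S}t^k,\qquad
P_S(t)=T_S(t)-T_{S_0}(t)=\sum_i t^{a_i}-\sum_j t^{-b_j}.$$
Then
\begin{equation}\label{cw}
{\rm charge}(S)=P_S(1),\qquad \wt(S)=P_S'(1).
\end{equation}

\subsection{The $n$--point function as a sum over partitions}

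We have $X(\psi,x)=\sum_k\psi(k)x^{-k}$ and
$X(\psi^*,x)=\sum_k\psi^*(k)x^{-k}$, so
$$o\big(X(\psi,tx)X(\psi^*,x)\big)=\sum_{k\in\Zh}t^k\,\psi(-k)\psi^*(k).$$
By the anticommutation relations, $\psi(-k)\psi^*(k)$ multiplies the vector
(\ref{basis}) by $\chi_k(S)$. Hence the operator above multiplies it by
$T_S(t)$.

The diagrams of charge zero are the sets
$\{\lambda_i-i+\frac12 : i\ge1\}$, where $\lambda$ is a partition, and the
weight of such a set is $|\lambda|$. For a function $f$ of a diagram let
$$\langle f\rangle=(q)_\infty\sum_{{\rm charge}(S)=0}f(S)\,q^{\wt(S)},
\qquad (q)_\infty=\prod_{i\ge1}(1-q^i).$$
By Euler's formula the sum for $f=1$ converges absolutely when $|q|<1$, and
$\langle1\rangle=1$. Since $\eta(q)=q^{1/24}(q)_\infty$, the definition
(\ref{trace}) becomes
\begin{equation}\label{average}
G(t_1,\ldots,t_n)=\big\langle T(t_1)\cdots T(t_n)\big\rangle,
\end{equation}
where $T(t)$ is the function $S\mapsto T_S(t)$.

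Formal identities are understood in the space of series in the $t_j^{\pm1/2}$,
possibly infinite in both directions, with coefficients in
$\mathbb{C}((q^{1/2}))$. With $\delta_{1/2}(x)=\sum_{k\in\Zh}x^k$ we have
\begin{equation}\label{sums}
\sum_{k\in\Zh}\chi_k\,x^k=T(x),\qquad
\sum_{k\in\Zh}(1-\chi_k)\,x^k=\delta_{1/2}(x)-T(x).
\end{equation}
For $I\subseteq\{1,\ldots,n\}$ we write $t_I$ for the product of the $t_j$,
$j\in I$, and $\bt_I$ for the list of these variables. Thus $t_\emptyset=1$
and $G(\bt_\emptyset)=1$.

\section{$q$--difference equations}

\subsection{Removing one fermion}

\begin{lemma}\label{key}
For $k\in\Zh$, $a\in\mathbb{C}$ and $I\subseteq\{1,\ldots,n\}$,
\begin{equation}\label{id}
\Big\langle(1-\chi_k)\prod_{j\in I}\big(T(t_j)+a\,t_j^k\big)\Big\rangle
=q^{\frac12-k}\,t_I\,
\Big\langle\chi_{k-1}\prod_{j\in I}\big(T(t_j)+(a-1)\,t_j^{k-1}\big)\Big\rangle .
\end{equation}
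\end{lemma}
{\em Proof:}
The map
$$S\longmapsto\tilde S=(S+1)\setminus\{k\}$$
is a bijection from the diagrams containing $k-1$ to the diagrams not
containing $k$. Its inverse is $\tilde S\mapsto(\tilde S\cup\{k\})-1$.
Clearly $T_{\tilde S}(t)=tT_S(t)-t^k$, and therefore
$$T_{\tilde S}(t)+a\,t^k=t\big(T_S(t)+(a-1)\,t^{k-1}\big).$$
From $tT_{S_0}(t)=T_{S_0}(t)+t^{1/2}$ we also get
$P_{\tilde S}(t)=tP_S(t)+t^{1/2}-t^k$. By (\ref{cw}) the map preserves the
charge, and in charge zero $\wt(\tilde S)=\wt(S)+\frac12-k$. So the term of
$\tilde S$ on the left of (\ref{id}) equals the term of $S$ on the right.
\epfv

In terms of partitions, if $k-1=\lambda_i-i+\frac12$, the bijection deletes
row $i$ and adds a box to each row above it.

\subsection{The equations and the poles of the $n$--point function}

For $0<|q|<1$ and an integer $r\ge0$ put
$$\Phi_r(x,z)=\sum_{m\in\mathbb{Z}}
\frac{(-1)^m\,m^r\,q^{m(m+1)/2}\,z^{-m}}{q^mx-1}\qquad(0^0=1).$$
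On a compact subset of $(\mathbb{C}^\times)^2$ all but finitely many
denominators have absolute value at least $\frac12$, and the corresponding
terms form a uniformly convergent series. Thus $\Phi_r$ is meromorphic on
$(\mathbb{C}^\times)^2$, with at most simple poles along $q^mx=1$.

\begin{theorem}\label{main}
Let $n\ge1$ and $N=\{2,\ldots,n\}$.
\begin{itemize}
\item[(a)] As formal series,
\begin{equation}\label{down}
\begin{split}
&G(t_1,\ldots,t_n)+q^{-1/2}\,t_1\cdots t_n\,G(t_1/q,t_2,\ldots,t_n)\\
&\qquad=-\sum_{\emptyset\ne J\subseteq N}G(t_1t_J,\bt_{N\setminus J})
+\sum_{J\subseteq N}\delta_{1/2}(t_1t_J)\,G(\bt_{N\setminus J}).
\end{split}
\end{equation}
\item[(b)] As formal series,
\begin{equation}\label{up}
\begin{split}
&G(qt_1,t_2,\ldots,t_n)+q^{1/2}\,t_1\cdots t_n
\sum_{J\subseteq N}(-1)^{|J|}\,G(t_1t_J,\bt_{N\setminus J})\\
&\qquad=\delta_{1/2}(qt_1)\,G(t_2,\ldots,t_n).
\end{split}
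\end{equation}
In particular, the left side is annihilated by $1-qt_1$, and hence by
$\prod_{J\subseteq N}(1-qt_1t_J)$.
\item[(c)] Let $0<|q|<1$. The series $G(t_1,\ldots,t_n)$ converges absolutely
and locally uniformly in
$$D=\big\{\,|t_1|>1,\ \ldots,\ |t_n|>1,\ \ |t_1\cdots t_n|<|q|^{-1}\big\},$$
where it satisfies
\begin{equation}\label{partial}
G(t_1,\ldots,t_n)=\sum_{J\subseteq N}(t_1t_J)^{1/2}\,
\Phi_{|J|}(t_1t_J,\,t_{N\setminus J})\,G(\bt_{N\setminus J}).
\end{equation}
It continues meromorphically to the double cover $w^2=t_1\cdots t_n$ of
$(\mathbb{C}^\times)^n$. Its poles are at most simple and lie on the divisors
$q^mt_I=1$, where $m\in\mathbb{Z}$ and $\emptyset\ne I\subseteq\{1,\ldots,n\}$.
\end{itemize}
\end{theorem}
{\em Proof:}
We use (\ref{id}) with $I=N$ throughout.

\medskip
\noindent(a) Take $a=1$, multiply by $t_1^k$ and sum over $k$. On the left,
expand the product, letting $J$ be the set of factors from which $t_j^k$ is
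chosen. By (\ref{average}) and (\ref{sums}),
$$\sum_{J\subseteq N}\Big(\delta_{1/2}(t_1t_J)\,G(\bt_{N\setminus J})
-G(t_1t_J,\bt_{N\setminus J})\Big)=q^{-1/2}\,t_1t_N\,G(t_1/q,\bt_N).$$
This is (\ref{down}).

\medskip
\noindent(b) Take $a=0$, multiply by $(qt_1)^k$ and sum over $k$, this time
expanding the product on the right:
$$\delta_{1/2}(qt_1)\,G(\bt_N)-G(qt_1,\bt_N)
=q^{1/2}\,t_1t_N\sum_{J\subseteq N}(-1)^{|J|}\,G(t_1t_J,\bt_{N\setminus J}).$$
This is (\ref{up}). The last assertion holds because
$(1-x)\delta_{1/2}(x)=0$.

\medskip
\noindent(c) No element of $S$ exceeds $\wt(S)$, so
\begin{equation}\label{bound}
\sum_{k\in S}|t|^k\le\frac{|t|^{\wt(S)}}{1-|t|^{-1}}\qquad(|t|>1).
\end{equation}
Hence (\ref{average}) is dominated, locally on $D$, by a constant times
$\sum_\lambda|qt_1\cdots t_n|^{|\lambda|}<\infty$. The same bound shows that
all the averages below converge absolutely.

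Fix a point of $D$ and square roots of $q$ and the $t_j$. For $k\in\Zh$ and
$m\in\mathbb{Z}$ put
$$B_{k,m}=t_1^k\,q^{m^2/2+mk}\,t_N^{-m}\,
\Big\langle\chi_{k+m}\prod_{j\in N}\big(T(t_j)+m\,t_j^{k+m}\big)\Big\rangle .$$
Then $G(t_1,\ldots,t_n)=\sum_kB_{k,0}$. By (\ref{id}) at the site $k+m$ with
$a=m$, replacing $\chi_{k+m}$ by $1-\chi_{k+m}$ turns $B_{k,m}$ into
$B_{k,m-1}$. Adding the two and expanding the product gives
\begin{equation}\label{two}
B_{k,m}+B_{k,m-1}=\sum_{J\subseteq N}m^{|J|}\,q^{m^2/2}\,t_{N\setminus J}^{-m}\,
G(\bt_{N\setminus J})\,(q^mt_1t_J)^k=:W_{k,m}.
\end{equation}
For fixed $k$, (\ref{bound}) gives $|B_{k,m}|\le C^{|m|+1}|q|^{m^2/2}$ with $C$
independent of $m$, and this tends to $0$ as $m\to\pm\infty$. So (\ref{two})
telescopes in both directions:
$$B_{k,0}=\sum_{m\le0}(-1)^m\,W_{k,m}=-\sum_{m>0}(-1)^m\,W_{k,m}.$$
Use the first expression for $k<0$ and the second for $k>0$, and sum over
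$k$. The number $y=q^mt_1t_J$ satisfies $|y|\ge|t_1|>1$ if $m\le0$, and
$|y|\le|qt_1\cdots t_n|<1$ if $m>0$. Hence both double sums converge
absolutely, and the sums over $k$ are
$$\sum_{k<0}y^k=\frac{y^{1/2}}{y-1}\quad(m\le0),\qquad
-\sum_{k>0}y^k=\frac{y^{1/2}}{y-1}\quad(m>0).$$
This proves (\ref{partial}).

Finally, the series $g(\bt_I)=t_I^{-1/2}G(\bt_I)$ has only integer exponents,
and (\ref{partial}) reads
$$g(t_1,\ldots,t_n)=\sum_{J\subseteq N}
\Phi_{|J|}(t_1t_J,\,t_{N\setminus J})\,g(\bt_{N\setminus J}).$$
By induction on $n$, starting from $g(\bt_\emptyset)=1$, the right side is
meromorphic on $(\mathbb{C}^\times)^n$ with poles on the stated divisors. In each
term, the divisors of the first factor involve $t_1$ and those of the second
do not, so the poles are at most simple. The continuation of $G$ is $wg$.
\epfv

\begin{remark}
{\em Theorem \ref{main} contains all three parts of \cite[Theorem 3.2]{M}. In
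part (a) as printed there, $t_1$ is missing from the delta functions with
$J\neq\emptyset$. Formula (\ref{down}) is the intended statement, as one sees
from the case $n=2$ worked out in \cite{M}:
$$G(t_1,t_2)+q^{-1/2}t_1t_2\,G(t_1/q,t_2)
=-G(t_1t_2)+\delta_{1/2}(t_1)G(t_2)+\delta_{1/2}(t_1t_2).$$
Part (b) of \cite{M} is the annihilation by $\prod_J(1-qt_1t_J)$. In part (c)
we left out the trivial case $q=0$, where $G=\prod_jt_j^{1/2}/(t_j-1)$.}
\end{remark}

\subsection{Two consequences}

For comparison with \cite{BO} and \cite{O} we pass from (\ref{up}) to an
equation between functions.

\begin{corollary}
The meromorphic continuations satisfy
$$G(qt_1,t_2,\ldots,t_n)=-q^{1/2}\,t_1\cdots t_n
\sum_{J\subseteq N}(-1)^{|J|}\,G(t_1t_J,\bt_{N\setminus J}).$$
\end{corollary}
{\em Proof:}
The diagrams $S$ and $S_0$ agree at all sites $k$ with $|k|>\wt(S)$. Hence
$(1-x)T_S(x)$ is a sum of at most $2\wt(S)+1$ terms $\pm x^k$ with
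$|k|\le\wt(S)+1$. Together with (\ref{bound}), this shows that the series
$(1-x)G(x,\bt_N)$ converges absolutely and locally uniformly in
$$U=\big\{\,|t_j|>1\ (j\in N),\ \ \max(|x|,|x|^{-1})\,|t_N|<|q|^{-1}\big\}.$$
This set is connected and contains $D$, so the sum is $1-x$ times the
continuation of $G$. At points of $D$ with $|t_1|>|t_N|$ we have
$(qt_1,\bt_N)\in U$. On this nonempty open set, (\ref{up}) multiplied by
$1-qt_1$ is an identity of convergent series. Divide by $1-qt_1$ and continue
analytically.
\epfv

\begin{remark}
{\em Zagier's argument \cite{Z} corresponds to the choice $a=k$ and
$I=\{1,\ldots,n\}$ in Lemma \ref{key}. On $D$ put
$A_k=q^{k^2/2}\big\langle\chi_k\prod_{j=1}^n(t_j^{-k}T(t_j)+k)\big\rangle$. Then
$$A_k+A_{k-1}=q^{k^2/2}\Big\langle\prod_{j=1}^n\big(t_j^{-k}T(t_j)+k\big)\Big\rangle ,$$
so the alternating sum of the right sides over $k\in\Zh$ vanishes. With
$\Theta^{(r)}(x)=\sum_k(-1)^{k-1/2}k^rq^{k^2/2}x^k$ this is his recursion
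$$\sum_{I\subseteq\{1,\ldots,n\}}(-1)^{n-|I|}\,\Theta^{(n-|I|)}(t_I)\,G(\bt_I)=0 .$$}
\end{remark}

\section{Conclusion and future work}

\begin{itemize}
\item[(a)] For $n=1$, formula (\ref{partial}) is the classical partial fraction
expansion of the reciprocal of the odd theta function, obtained in \cite{M}
from the $1$--point equation. It is noted there that, for larger $n$,
explicit solutions are hard to put in a form that shows the poles. Formula
(\ref{partial}) is such a form. It shows, for instance, that the singular part
of $G$ along $q^mt_1t_J=1$ is
$$\frac{(-1)^m\,m^{|J|}\,q^{m^2/2}}{q^mt_1t_J-1}\;
t_{N\setminus J}^{-m}\,G(\bt_{N\setminus J})$$
on the branch $(q^mt_1t_J)^{1/2}=1$, in agreement with \cite{BO}, \cite{O}.
\item[(b)] The paper \cite{M} also treats a neutral fermion and a free boson,
which we have not considered. It would be interesting to have an analogue of
(\ref{partial}) for the neutral fermion, where the translation
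$S\mapsto S+1$ is not available.
\end{itemize}

\end{document}
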